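\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pos}{Pos}
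\DeclareMathOperator{\hgt}{ht}

\title{Scopes chambers beyond the Tits cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster classified the Scopes equivalence classes of blocks of an affine categorical representation by the chambers of a finite hyperplane arrangement. We extend the classification to all symmetrizable Kac--Moody algebras and all supports bounded above, and show that each class has a unique highest block. We then extend the arrangement to the whole Cartan, with walls for imaginary roots. For an arbitrary categorical representation, every chamber carries an abelian category derived equivalent to the original block, and crossing a wall is a perverse tilt that can be read off from the Grothendieck group. Inside the Tits cone, this recovers the blocks in a Weyl group orbit and the Chuang--Rouquier equivalences. Outside it, new Morita classes can appear.
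\end{abstract}
\maketitle

\section{Introduction}

Chuang and Rouquier \cite{CR} proved that in a categorical representation $\cC=\bigoplus\cC_\la$ of a Kac--Moody algebra $\fg$, the blocks $\cC_\la$ and $\cC_{s_i\la}$ are derived equivalent. When their equivalence is $t$-exact, it is called a {\bf Scopes equivalence}, after \cite{Sco}. Two weights are {\bf Scopes equivalent} if a chain of these joins them. Suppose that $\fg$ is affine and that the support $\{\la\mid\cC_\la\ne0\}$ is that of a simple highest weight module. Webster \cite[Th.~A]{Web} showed that the Scopes classes in the orbit of a dominant weight $\mu$ are then indexed by the chambers of a finite arrangement, modulo the stabilizer $W_\mu$.

That arrangement lies in the Tits cone, and its walls come from real roots. We will show that neither hypothesis is needed, and that the correspondence between chambers and abelian categories continues across imaginary walls, where the Weyl group supplies neither a block nor a functor.

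Let $\fg$ be any symmetrizable Kac--Moody algebra, with root lattice $Q$ and Weyl group $W$. Let $\Bbbk$ be an algebraically closed field of any characteristic. By a {\bf categorical module} we mean an integrable categorical representation with nilpotent dots, in which each $\cC_\la$ is the category of finite-dimensional modules over a finite-dimensional $\Bbbk$-algebra. We also require the support to be bounded above: only finitely many of its elements lie above any given weight. For a dominant weight $\mu$ in the support, put
\[
N_\mu=\{\gamma\in\Delta_+\mid \cC_{\mu+\gamma}\neq0,\ (\mu+\gamma|\gamma)\neq0\}.
\]
Here $\Delta_+$ includes the imaginary roots; for real roots the second condition is automatic. The hyperplanes $\gamma^\perp$ for $\gamma\in N_\mu$ cut $\fh=\Hom(Q,\mathbb{R})$ into finitely many {\bf Scopes chambers}.

\begin{itheorem}\label{th:A}
Let $\cC$ be a categorical module over a symmetrizable Kac--Moody algebra, and $\mu$ a dominant weight in its support.
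\begin{enumerate}
\item The Scopes classes in $W\mu$ are in bijection with the $W_\mu$-orbits of Scopes chambers meeting the Tits cone. In particular, they are finite in number and depend only on the support.
\item Each class has a unique maximal weight. Every maximal sequence of weight-raising Scopes equivalences starting in the class ends at this weight.
\end{enumerate}
\end{itheorem}

Part (1) follows by Webster's argument, and for Ariki--Koike algebras the finiteness goes back to \cite{AS}. More recently, Chuang and Tan \cite{CT} classified the Ariki--Koike classes by explicit invariants, and Lin and Qin \cite{LQ} counted the classes in affine types $A$ and $C$. Lin and Qin also proved the uniqueness in (2) at level one in type $C$, by a confluence argument which we adapt.

Our main result accounts for all the chambers. Let $A$ be the dominant Weyl chamber, and let $\fn_\al$ be the sum of the positive root spaces $\fg_\gamma$ with $\gamma$ proportional to $\al$.

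\begin{itheorem}\label{th:B}
For $\cC$ and $\mu$ as above, there is a unique way to assign to each Scopes chamber $c\subset\fh$ a bounded $t$-structure on $D^b(\cC_\mu)$, with heart $\cC_\mu^c$, such that:
\begin{enumerate}
\item The chamber containing $A$ has the standard $t$-structure.
\item Let $c,c'$ be adjacent along $\al^\perp$, where $\al\in N_\mu$ is real or imaginary and is positive on $c$. Then the categories
$\cS_k=\{M\in\cC_\mu^c\mid \fn_\al^{k+1}[M]=0\}$
are Serre subcategories, and the $t$-structure of $c'$ is the perverse tilt of that of $c$ along $\cS_\bullet$.
\end{enumerate}
These $t$-structures have the following further properties.
\begin{enumerate}\setcounter{enumi}{2}
\item Each is defined by a tilting complex. Thus $\cC^c_\mu$ is the module category of a finite-dimensional algebra, and $D^b(\cC_\mu^c)\cong D^b(\cC_\mu)$.
\item If $wA\subset c$, the Chuang--Rouquier equivalence $D^b(\cC_\mu)\to D^b(\cC_{w^{-1}\mu})$ restricts to an equivalence $\cC_\mu^c\cong\cC_{w^{-1}\mu}$.
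\item Chambers in the same $W_\mu$-orbit have equivalent hearts.
\item If every wall separating $c$ from $A$ also separates $c'$ from $A$, then the two $t$-structures agree only when $c=c'$.
\end{enumerate}
\end{itheorem}

In affine type, the RoCK chambers of \cite{Web} border the hyperplane $\delta^\perp$. Theorem \ref{th:B} thus gives RoCK blocks a further perverse equivalence, governed by the Heisenberg subalgebra. In Section \ref{sec:hyp} we exhibit, in indefinite type, a heart $\cC^c_\mu$ that is equivalent to no block in the orbit of $\mu$.

The proof begins with cyclotomic KLR algebras, where the hearts are module categories of Webster's steadied quotients \cite{WebW}. This part adapts known ideas. The functors between these quotients are analogues of the shuffling functors of \cite{BLPW}, which Losev \cite{Los} studied for symplectic resolutions. We compute them by a truncation of the complex giving Alvis--Curtis duality, in the form used by Kato \cite{Kat}. Its Euler characteristic is Reineke's formula \cite{Rei}, and projective resolutions over KLR algebras categorifying that formula appear in \cite{CRI}.

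The main step is the passage to an arbitrary $\cC$. A categorical module, for example one built from unipotent blocks of finite groups of Lie type \cite{CR,DVV}, comes with no ambient algebra in which to impose a stability condition. Chuang and Rouquier also reduce to cyclotomic algebras, but they have a complex of functors given in advance, and for an imaginary root we do not. We instead transport a family of test objects from the cyclotomic algebras through a sequence of mutations. We only cross walls in the direction away from $A$, and we do not construct an action of the fundamental group of the complexified complement on $D^b(\cC_\mu)$.

\section{Background}

\subsection{Kac--Moody algebras and Scopes chambers}
We follow \cite{Kac}. The simple roots $\al_i$, $i\in I$, are linearly independent and finite in number, and $(\al_i|\al_i)=2d_i$ with $d_i\in\Z_{>0}$. We write $Q_+$ for the monoid they generate and $\fn$ for the positive part of $\fg$. We have $A=\{\theta\in\fh\mid\theta(\al_i)>0\text{ for all }i\}$, and the Tits cone is the union of the closures of the chambers $wA$.

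Let $V$ be the complexified Grothendieck group of a categorical module. It is a direct sum of integrable simple modules $V(\La)$ by \cite[Th.~10.7]{Kac}. For any weight $\la$ and $0\ne\al\in Q_+$, call $\al^\perp$ a {\bf wall for $\la$} if $\fn_\al V_\la\neq0$. There are finitely many. The usual lift $\tilde s_i$ of $s_i$ maps $V_\la$ to $V_{s_i\la}$ and conjugates $\fg_\gamma$ to $\fg_{s_i\gamma}$. So, apart from $\al_i^\perp$, the reflection $s_i$ matches the walls for $\la$ with those for $s_i\la$.

\begin{lemma}\label{lem:walls}
The walls for a dominant weight $\mu$ are the $\gamma^\perp$ with $\gamma\in N_\mu$.
\end{lemma}
\begin{proof}
If $\gamma$ is real, then $\fg_\gamma V_\mu=V_{\mu+\gamma}$, since $\gamma^\vee(\mu)\ge0$. Let $\gamma$ be imaginary and let $\mu+\gamma$ be a weight of a summand $V(\La)$. We apply \cite[Cor.~11.9]{Kac}. If $(\mu+\gamma|\gamma)=0$, then $\mu$ is not a weight of $V(\La)$. Otherwise, nonzero elements of $\fg_{-\gamma}$ act injectively on $V(\La)_{\mu+\gamma}$, and the contravariant form gives $\fg_\gamma V(\La)_\mu\neq0$.
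\end{proof}

\subsection{Categorical actions}
Let $\cU$ be the Kac--Moody 2-category for a choice of homogeneous KLR polynomials $Q_{ij}$, with generating 1-morphisms $E_i,F_i$. Let $R_\beta$ be the KLR algebra of $\beta\in Q_+$, and $R^\La_\beta$ its cyclotomic quotient. We use the following facts.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item The 2-category $\cU$ is cyclic \cite{BHLW}. Hence a bounded complex $G$ of 1-morphisms has a dual complex $G^\vee$ which is both its left and its right adjoint.
\item For dominant $\La$, the categories $\cL(\La)_{\La-\beta}=R^\La_\beta\text{-mod}$ form a categorical module \cite{KK,Rou}. The algebra $R_\gamma$ acts on the sum $E^\gamma$ of all monomials $E_{\Bj}$ of weight $\gamma$. On $\cL(\La)$, the functor $E^\gamma$ is restriction to $R^\La_{\beta-\gamma}\otimes R_\gamma$.
\item Let $N\in\cC_\La$ be simple and killed by all $E_i$. There is a morphism of 2-representations $\psi_N$ from the projectives of $\cL(\La)$ to $\cC$, sending $R^\La_0$ to $N$; see \cite[Th.~4.25]{Rou} or \cite[\S4]{BD}. (These references allow deformed cyclotomic polynomials. The one occurring here is the minimal polynomial of the dot on $F_iN$, so it is undeformed by nilpotence.) We get functors $\psi_N\colon K^b(\operatorname{proj}\cL(\La)_\la)\to D^b(\cC_\la)$ commuting with bounded complexes in $\cU$ and with the maps between them.
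\item If $r=\al_i^\vee(\la)\geq0$, the Rickard complex $\Theta_i$, with $F_i^{(r+j)}E_i^{(j)}$ in degree $-j$, is an equivalence $D^b(\cC_\la)\to D^b(\cC_{s_i\la})$ inducing $\pm\tilde s_i$ on $V_\la$. For $\fg=\mathfrak{sl}_2$ and $\cC=\cL(r+2k)$, the functor $\Theta_i[-k]$ is $t$-exact \cite[Ths.~6.4, 6.6]{CR}. For $r>0$, $\Theta_i$ is a Scopes equivalence if and only if $\cC_{\la+\al_i}=0$ \cite[Lem.~3.1]{Web}.
\end{enumerate}

\subsection{Tilting and mutation}
A tilting complex $P$ over a finite-dimensional algebra defines a bounded $t$-structure, which we call {\bf tilting}. Its heart consists of the $M$ with $\Hom(P,M[j])=0$ for $j\neq0$, and $D^{\geq0}$ is defined by the same vanishing for $j<0$. The heart is the category of modules over $\End(P)^{\mathrm{op}}$, with projective generator $P$ \cite{Ric}.

Let $\cS_0\subset\cS_1\subset\cdots$ be Serre subcategories of a heart $\cH$, with $\cS_k=\cH$ for $k\gg0$, and put $\cS_k=0$ for $k<0$. A second $t$-structure is the {\bf perverse tilt} along $\cS_\bullet$ if its $D^{\geq0}$ is
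\[
\{M\mid H^k(M)\in\cS_k\text{ for all }k\in\Z\}.
\]
This determines it. It is the case of the construction in \cite{CRp} in which the subquotient $\cS_k/\cS_{k-1}$ is moved to degree $k$.

A class of objects of $\cH$ {\bf detects} $\cH$ if every nonzero object of $\cH$ receives a nonzero map from one of them. The next lemma is a version of Okuyama--Rickard mutation (see \cite{AI}) that keeps track of such classes.

\begin{lemma}\label{lem:mut}
Let $\cD,\cD'$ have tilting $t$-structures, with hearts $\cH,\cH'$ and projective generators $P,P'$. Let $G\colon\cD\to\cD'$ be $t$-exact, with a two-sided adjoint $G^\vee$. For $M\in\cD$, complete the unit to a triangle $Z(M)\to M\to G^\vee GM\to Z(M)[1]$. Then $P^\sharp=G^\vee P'[-1]\oplus Z(P)$ is a tilting complex. Its $t$-structure, the {\bf mutation at $G$}, has the following properties.
\begin{enumerate}
\item The functor $G[1]$ is $t$-exact, and $D_\sharp^{\geq0}=\{M\in D^{\geq0}\mid GM\in D^{\geq1}\}$.
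\item If the objects $B$ detect $\cH$ and the objects $B'$ detect $\cH'$, then the objects $Z(B)$ and $G^\vee B'[-1]$ lie in the new heart $\cH^\sharp$ and detect it.
\end{enumerate}
\end{lemma}
\begin{proof}
By adjunction $G^\vee$ is $t$-exact, and both functors preserve projectives. Define $\cH^\sharp=\{M\mid\Hom(P^\sharp,M[j])=0\text{ for }j\ne0\}$. Let $M\in\cH$ and $M'\in\cH'$. The unit becomes split injective after applying $G$. So $GZ(M)[1]$ lies in $\cH'$, and is projective if $M$ is. Adjunction now shows that $G^\vee M'[-1]\in\cH^\sharp$, and that $\Hom(G^\vee P'[-1],Z(M)[j])=0$ for $j\neq0$. Consider the exact sequences
\begin{gather*}
\Hom(P,Z(M)[j])\to\Hom(Z(P),Z(M)[j])\to\Hom(G^\vee GP[-1],Z(M)[j]),\\
\Hom(Z(P),G^\vee GM[j-1])\to\Hom(Z(P),Z(M)[j])\to\Hom(Z(P),M[j]).
\end{gather*}
The outer terms of the first vanish for $j\ne0,1$, and those of the second vanish for $j\neq0,-1$. Thus $Z(M)\in\cH^\sharp$. In particular $P^\sharp\in\cH^\sharp$. Since $P^\sharp$ and $P$ generate the same thick subcategory, $P^\sharp$ is tilting.

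We have $\Hom(G^\vee P'[-1],M[j])=\Hom(P',GM[j+1])$ for all $M\in\cD$, so $G[1]$ is $t$-exact. If $GM\in D^{\geq1}$, then $\Hom(Z(P),M[j])=\Hom(P,M[j])$ for $j<0$. This proves (1).

Let $0\ne M\in\cH^\sharp$. If $GM\neq0$, a nonzero map $B'\to GM[1]$ gives a nonzero map $G^\vee B'[-1]\to M$. If $GM=0$, then $\Hom(Z(Y),M[j])=\Hom(Y,M[j])$ for all $Y$ and $j$. Taking $Y=P$ shows that $M\in\cH$, and taking $Y=B$ proves (2).
\end{proof}

\section{Scopes chambers and their categories}

\subsection{Inside the Tits cone}
\begin{proof}[Proof of Theorem \ref{th:A}]
(1) Each $wA$ lies in one Scopes chamber, and every Scopes chamber meeting the Tits cone contains some $wA$. The group $W_\mu$ is generated by simple reflections, and $s_i\in W_\mu$ permutes $N_\mu\setminus\{\al_i\}$. So we have a surjection sending $w^{-1}\mu$ to the $W_\mu$-orbit of the Scopes chamber containing $wA$.

Consider adjacent Weyl chambers $wA$ and $ws_iA$, labelled so that $\gamma=w\al_i>0$, and put $\nu=w^{-1}\mu$. If $\gamma^\vee(\mu)=0$, then $s_i\nu=\nu$. Otherwise $\al_i^\vee(\nu)>0$. By (iv), $\Theta_i$ is then a Scopes equivalence on $\cC_\nu$ exactly when $\cC_{\mu+\gamma}=0$, that is, when $wA$ and $ws_iA$ lie in the same Scopes chamber. Two Weyl chambers in one Scopes chamber are joined by a minimal gallery, which stays inside it. Hence the fibres of the surjection are the Scopes classes.

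(2) Write $\nu\to s_i\nu$ if $\al_i^\vee(\nu)<0$ and $V_{\nu-\al_i}=0$. These are the weight-raising Scopes equivalences, and every sequence of them terminates. By Newman's diamond lemma, it suffices to show that if $\nu\to s_i\nu$ and $\nu\to s_j\nu$ with $i\neq j$, then both moves can be continued to a common weight.

The group $W'=\langle s_i,s_j\rangle$ acts freely on $W'\nu\subset\nu+Q_+$, so it is finite. Let $u\in W'$ and $k\in\{i,j\}$ satisfy $\gamma=u^{-1}\al_k>0$. Since $\gamma^\vee(\nu)<0$, we have $V_{\nu-\gamma}=\fg_{-\gamma}V_\nu$. This is zero, because $\fg_{-\al_i}$ and $\fg_{-\al_j}$ kill $V_\nu$. Thus $u\nu\to s_ku\nu$. Both moves therefore continue to the image of $\nu$ under the longest element of $W'$.
\end{proof}

The proof of (1) uses only the criterion in (iv) and the fact that the support is $W$-invariant and bounded above. So it applies to actions on arbitrary abelian categories, as in \cite{Web}.

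\subsection{Cyclotomic KLR algebras}\label{sec:model}
Fix a dominant weight $\La$. Adjoin to $I$ a vertex $\infty$, with
\[
(\al_\infty|\al_\infty)=2,\qquad(\al_\infty|\al_i)=-(\La|\al_i),\qquad Q_{i\infty}(u,v)=(u-v^{d_i})^{\al_i^\vee(\La)}.
\]
For $\beta\in Q_+$, let $T_\beta$ be the KLR algebra of $\beta+\al_\infty$ modulo the dot on the strand $\infty$, which is central. Let $R$ be either $T_\beta$ or $R_\beta$, with $p$ strands, idempotents $e(\Bi)$ and crossings $\tau_a$. The {\bf words} of a module $M$ are the $\Bi$ with $e(\Bi)M\ne0$. We write $\circ$ for induction and use two standard facts, both of which pass to the quotient $T_\beta$.

The first is the basis theorem \cite{KL,Rou}. For $J\subset[1,p-1]$, let $R_J$ be the subalgebra generated by the idempotents, the dots, and the $\tau_a$ with $a\notin J$. Then $R$ is a free right $R_J$-module on the elements $\tau_w$ for which $\Des(w)=\{a\mid w(a)>w(a+1)\}$ lies in $J$. Modulo terms with fewer crossings, $\tau_w$ is independent of the reduced word chosen for $w\in S_p$.

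The second concerns the duality $*$ given by the anti-involution fixing the generators. It preserves words, and $(M\circ N)^*\cong N^*\circ M^*$ for finite-dimensional modules. Equivalently, the right adjoint of restriction, which is exact, sends $M\boxtimes N$ to $N\circ M$ \cite[Th.~2.2]{LV}.

Let $\theta\in\fh$. If $R=R_\beta$ we assume $\theta(\beta)=0$, and if $R=T_\beta$ we put $\theta(\al_\infty)=-\theta(\beta)$. A {\bf cut} of a word $\Bi$ is an integer $a\in[1,p-1]$, and its value is $v_a(\Bi)=\theta(\al_{i_1}+\dots+\al_{i_a})$. The same formula gives $v_0=v_p=0$. Let $\Pos(\Bi)$ be the set of cuts of positive value. A word is {\bf semistable} if this set is empty, and a module is semistable if all its words are. Let $\cD\subset D^b(R\text{-Mod})$ consist of the complexes with finite-dimensional cohomology, and $\cD_\theta\subset\cD$ of those with semistable cohomology.

Let $e_J$ be the sum of the $e(\Bi)$ with $J\subset\Pos(\Bi)$. It is central in $R_J$. Define a complex of bimodules $X_\theta$ by
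\[
X_\theta^{-d}=\bigoplus_{|J|=d}Re_J\otimes_{R_J}e_JR .
\]
The differential is the alternating sum of the natural maps from the summand $J$ to the summands $J\setminus\{a\}$. We have $X_\theta^0=R$, and all terms are finitely generated and projective on each side. Put $L_\theta=X_\theta\otimes_R-$.

\begin{lemma}\label{lem:words}
Let $M$ be any $R$-module. Every word of $H^{-d}(L_\theta M)$ has the form $w\Bi$, where $\Bi$ is a word of $M$ and $\Des(w)=\Pos(\Bi)$ has $d$ elements. All such words are semistable.
\end{lemma}
\begin{proof}
As a vector space, $L_\theta M$ is the sum of the spaces $\tau_w\otimes e(\Bi)M$ over all triples $(w,\Bi,J)$ with $\Des(w)\subset J\subset\Pos(\Bi)$. Filter it by the length of $w$. Deleting $a\notin\Des(w)$ from $J$ maps this space identically onto the one for $(w,\Bi,J\setminus\{a\})$. Deleting $a\in\Des(w)$ lowers the filtration, since a crossing moves across the tensor sign. So the associated graded complex is a sum over $(w,\Bi)$ of cubes of isomorphisms, with directions $\Pos(\Bi)\setminus\Des(w)$. Such a cube has word $w\Bi$, and it is acyclic unless it has dimension zero. This proves the first claim.

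For a cut $c$, write $w^{-1}[1,c]$ as a union of maximal intervals $(a,b]$. Then
\begin{equation}\label{eq:runs}
v_c(w\Bi)=\sum_{(a,b]}\big(v_b(\Bi)-v_a(\Bi)\big),\qquad a\in\Des(w)\cup\{0\},\quad b\notin\Des(w).
\end{equation}
If $\Des(w)=\Pos(\Bi)$, then $v_b\leq0\leq v_a$ in each term.
\end{proof}

Thus $L_\theta$ maps $\cD$ to $\cD_\theta$. The form of the terms of $X_\theta$ also shows:
\begin{itemize}
\item[$(*)$] For $M\in\cD$, the cone of $M\to L_\theta M$ is an iterated extension of shifts of finite-dimensional modules $M_1\circ M_2$, where $M_1$ has the weight of a $\theta$-positive prefix of a word of $H^*(M)$.
\end{itemize}
If $M_1$ has $\theta$-positive weight, then $M_1\circ M_2$ is left orthogonal to $\cD_\theta$ by Frobenius reciprocity. Hence $L_\theta$ is left adjoint to the inclusion $\cD_\theta\subset\cD$. In particular, it kills every object left orthogonal to $\cD_\theta$.

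From now on, $R=T_\beta$ unless we say otherwise.

\begin{lemma}\label{lem:dom}
For $\theta\in A$, we have $\cD_\theta\cong D^b(\cL(\La)_{\La-\beta})$.
\end{lemma}
\begin{proof}
The semistable words are those beginning with $\infty$, and $H^0(X_\theta)$ is the quotient of $T_\beta$ by the other idempotents. By the basis theorem, the corner algebra of the semistable words is $R_\beta$, and its elements factoring through other words form the cyclotomic ideal. So $H^0(X_\theta)=R_\beta^\La$.

By Lemma \ref{lem:words}, all cohomology groups of $X_\theta$ are finitely generated $R^\La_\beta$-modules, hence finite-dimensional. On the other hand, $X_\theta$ is a complex of length $\hgt\beta$ of finite free modules over the symmetric polynomials in the dots, a polynomial ring in $\hgt\beta$ variables. The acyclicity lemma \cite[Lem.~1.8]{PS} says that such a complex has no cohomology in negative degrees. Thus $R_\beta^\La\otimes^L_{T_\beta}M=L_\theta M=M$ for every $R^\La_\beta$-module $M$. By adjunction, $D^b(R^\La_\beta\text{-mod})\to\cD$ is fully faithful, and its image is $\cD_\theta$.
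\end{proof}

Fix $n\geq\max(1,\hgt\beta)$. The hyperplanes $\gamma^\perp$ with $\gamma\in Q_+$ and $0<\hgt\gamma\le n$ divide $\fh$ into {\bf cells}, one of which is $A$. One side of each cut avoids $\infty$. If that side has weight $\gamma$, the cut has value $\theta(\gamma)$ when it is the left side, and $-\theta(\gamma)$ when it is the right side. So $\cD_\theta$ and $L_\theta$ are constant on cells.

Let $\theta_+,\theta_-$ lie in cells adjacent along $\al^\perp$, where $\al\in Q_+$ is indivisible and $\theta_+(\al)>0$. Let $\theta_0$ be a generic point of the common facet. We abbreviate $\cD_\pm=\cD_{\theta_\pm}$ and $L_\pm=L_{\theta_\pm}$. Call a cut {\bf null} if its $\theta_0$-value is zero, that is, if $\gamma\in\Z_{>0}\al$. A null cut is $\theta_+$-positive if $\gamma$ is on the left, and $\theta_-$-positive if $\gamma$ is on the right. Any other cut has the same sign for $\theta_+,\theta_0$ and $\theta_-$. Let $\cS_k^\pm$ be the category of finite-dimensional $\theta_\pm$-semistable modules whose words have at most $k$ null cuts.

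\begin{lemma}\label{lem:cross}
The functor $L_-\colon\cD_+\to\cD_-$ is an equivalence. It pulls the standard $t$-structure back to the perverse tilt along $\cS^+_\bullet$.
\end{lemma}
\begin{proof}
Put $L_+^*M=(L_+(M^*))^*$. Let $\mathcal{K}$ be the triangulated category generated by the finite-dimensional modules $N\circ S$ with $S$ of weight in $\Z_{>0}\al$. It is killed by $L_-$. It is also killed by $L_+^*$, because $L_+(S^*\circ N^*)=0$. By $(*)$ and its dual, $\mathcal{K}$ contains the cone of $M\to L_-M$ for $M\in\cD_+$, and the cone of $L^*_+M\to M$ for $M\in\cD_-$. In the first case $L_+^*L_-M\cong L_+^*M\cong M$, and in the second $L_-L_+^*M\cong L_-M\cong M$. So $L_-$ and $L_+^*$ are inverse equivalences.

Let $\Bi$ be a $\theta_\pm$-semistable word. Its $\theta_\mp$-positive cuts are exactly its null cuts. Suppose that these form the set $\Des(w)$, and evaluate \eqref{eq:runs} at $\theta_0$. Every $v_a$ is zero, and $v_b<0$ unless $b=p$. So a cut $c$ of $w\Bi$ can be null only if $w^{-1}[1,c]=(p-c,p]$ and $p-c\in\Des(w)$. Hence $w\Bi$ has at most $|\Des(w)|$ null cuts. For $M\in\cS_k^\pm$, Lemma \ref{lem:words} now gives
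\[
H^{-d}(L_\mp M)\in\cS_d^\mp\ \text{ for all }d,\qquad H^{-d}(L_\mp M)=0\ \text{ for }d>k.
\]
Let $\mathcal{Y}=\{M\in\cD_+\mid H^k(M)\in\cS_k^+\text{ for all }k\}$. The second statement shows that $L_-\mathcal{Y}\subset\cD_-^{\geq0}$. The dual of the first shows that $L_+^*$ sends the heart of $\cD_-$ into $\mathcal{Y}$. Since $\mathcal{Y}$ is closed under extensions and under $[-1]$, we get $L_+^*\cD_-^{\geq0}\subset\mathcal{Y}$.
\end{proof}

We next express the filtration $\cS_\bullet^+$ through $\cU$, independently of $\La$. For $m\geq1$ with $m\hgt\al\leq n$, form the complex $X_{\theta_0}$ for the algebra $R_{m\al}$, and put
\[
\bE_m=X_{\theta_0}\otimes_{R_{m\al}}E^{m\al},\qquad\bE=\bigoplus_m\bE_m .
\]
These are bounded complexes of finite sums of monomials $E_\Bj$. Let $\rho_m$ be restriction from $T_\beta$ to $T_{\beta-m\al}\otimes R_{m\al}$, taken to be zero if $\beta-m\al\notin Q_+$.

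\begin{lemma}\label{lem:res}
For $M\in D^b(\cL(\La)_{\La-\beta})$, there are natural isomorphisms $L_-M\cong L_-L_+M$ and $L_+\bE_mM\cong\rho_mL_+M$.
\end{lemma}
\begin{proof}
The words of $M$ begin with $\infty$, so their $\theta_+$-positive cuts are not null. By $(*)$, the cone $Y$ of $M\to L_+M$ is built from modules $M_1\circ M_2$ with $M_1$ of $\theta_0$-positive weight. Thus $L_-Y=0$, which is the first claim.

Consider the complexes over $T_{\beta-m\al}\otimes R_{m\al}$ whose cohomology is finite-dimensional, with composition factors $N\boxtimes S$ such that $N$ is $\theta_+$-semistable and $S$ is $\theta_0$-semistable. The left adjoint of their inclusion is $L=L_+\boxtimes L_{\theta_0}$. For such $N$ and $S$, the words of $S\circ N$ are shuffles of $\theta_0$-semistable words, so they are $\theta_0$-semistable. Therefore
\[
\Hom(\rho_mY,(N\boxtimes S)[j])=\Hom(Y,(S\circ N)[j])=0 .
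\]
It follows that $L\rho_mY=0$, and so $L_+\bE_mM=L\rho_mM\cong L\rho_mL_+M$.

Finally, let $\Bi\Bj$ be a $\theta_+$-semistable word with $\Bj$ of weight $m\al$. Then $\Bi$ and $\Bj$ are $\theta_0$-semistable. Also $\Bi$ has no prefix of weight in $\Z_{>0}\al$, so it is $\theta_+$-semistable. Hence $L\rho_mL_+M\cong\rho_mL_+M$.
\end{proof}

A minimal gallery of cells starting at $A$ crosses each hyperplane from its positive side. By Lemmas \ref{lem:dom}--\ref{lem:res}, the functor $L_\theta\colon D^b(\cL(\La)_{\La-\beta})\to\cD_\theta$ is therefore an equivalence for every cell. We call the pullback of the standard $t$-structure the {\bf model $t$-structure} of that cell.

\begin{proposition}\label{prop:model}
The functor $\bE$ is $t$-exact for the model $t$-structures of $\theta_+$, and
\begin{equation}\label{eq:tilt}
D_{\theta_-}^{\geq0}=\{M\mid \bE^kM\in D_{\theta_+}^{\geq k}\text{ for all }k\geq0\}.
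\end{equation}
The model heart of the cell $-A$ is $\cL(\La)_{\La-\beta}[-\hgt\beta]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:res}, $L_+$ intertwines $\bE$ with the exact functor $\bigoplus\rho_m$. The $(k+1)$st power of this functor has kernel $\cS_k^+$, so \eqref{eq:tilt} restates Lemma \ref{lem:cross}. For $\theta\in-A$, every cut of a word beginning with $\infty$ is positive. By Lemma \ref{lem:words}, $L_\theta$ then sends $R^\La_\beta$-modules to complexes concentrated in degree $-\hgt\beta$.
\end{proof}

The complex $\bE_m$ is the direct sum of the complexes $e(\Bj)\bE_m$. Let $u_\Bj\in U(\fn)_{m\al}$ be their Euler characteristics.

\begin{lemma}\label{lem:class}
The elements $u_\Bj$ span $U(\fn_\al)_{m\al}$.
\end{lemma}
\begin{proof}
At $q=1$, the complexified Grothendieck group of graded projective right modules over the algebras $R_\gamma$ is $U(\fn)$. Induction gives the product and restriction gives the coproduct $\Delta$ \cite{KL}. Tensoring with $X_{\theta_0}$ induces on $U(\fn)_{m\al}$ the operator
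\[
\pi=\sum(-1)^d\operatorname{mult}\circ\,\Delta_{\gamma_0,\dots,\gamma_d},
\]
summed over the decompositions $m\al=\gamma_0+\dots+\gamma_d$ into nonzero parts whose proper partial sums are $\theta_0$-positive. The $u_\Bj$ are the images of the monomials, so they span the image of $\pi$. On $U(\fn_\al)$, only the term $d=0$ is nonzero, so this image contains $U(\fn_\al)_{m\al}$.

Conversely, Lemma \ref{lem:words} for right modules gives $\Delta_{\gamma,m\al-\gamma}(u_\Bj)=0$ when $\theta_0(\gamma)>0$. By cocommutativity, the same holds for every $\gamma\notin\Z\al$. Identify the coalgebras $U(\fn)$ and $S(\fn)$ by symmetrization. The partial derivatives of $u_\Bj$ with respect to root vectors outside $\fn_\al$ then vanish, so $u_\Bj\in U(\fn_\al)$.
\end{proof}

\subsection{Arbitrary categorical modules}
Now fix a categorical module $\cC$ and a weight $\la_0$. Choose $n\geq1$ so that $\cC_{\la_0+\gamma}=0$ for all $\gamma\in Q_+$ with $\hgt\gamma>n$. In this subsection, weights range over $\la_0+Q_+$, the letter $N$ ranges over the simple objects of these weights killed by all $E_i$, and $\La$ is the weight of $N$. Section \ref{sec:model} applies to every $\cL(\La)_\la$ with this same $n$.

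Suppose we are given tilting $t$-structures on $D^b(\cC_\la)$ and on each $D^b(\cL(\La)_\la)$. The {\bf test objects} are the $\psi_N(P)$, with $P$ projective in the heart for $\cL(\La)_\la$. We call these $t$-structures a {\bf compatible system} if the test objects lie in the heart for $\cC_\la$ and detect it.

\begin{lemma}\label{lem:transfer}\hfill
\begin{enumerate}
\item The standard $t$-structures form a compatible system.
\item In a compatible system, $M\in D^b(\cC_\la)$ lies in $D^{\geq0}$ if and only if $\Hom(B,M[j])=0$ for all test objects $B$ and all $j<0$.
\item Let $G$ be a bounded complex in $\cU$ from $\la$ to a finite sum of weights, with compatible systems at the source and at each target. If $G$ is $t$-exact on every $\cL(\La)$, then it is $t$-exact on $\cC$. In that case, the mutations at $G$ again form a compatible system.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $0\neq M\in\cC_\la$, choose a longest monomial with $E_\Bi M\neq0$, and a simple subobject $N\subset E_\Bi M$. Then $N$ is killed by all $E_i$. Adjunction gives a nonzero map to $M$ from the test object $E_\Bi^\vee N$.

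(2) The condition is necessary because test objects lie in the heart. If $H^j(M)$ is the lowest nonzero cohomology of $M$, then $\Hom(B,M[j])=\Hom(B,H^j(M))$ is nonzero for some $B$.

(3) On each $\cL(\La)$, the functors $G$ and $G^\vee$ preserve the projectives of the hearts. They commute with $\psi_N$, so they send test objects to sums of test objects. By (2) and adjunction, both are left $t$-exact on $\cC$. Each is left adjoint to the other, so both are also right $t$-exact.

After mutation, the heart for $\cL(\La)_\la$ has projective generator $G^\vee P'[-1]\oplus Z(P)$. The functor $\psi_N$ sends this to $G^\vee\psi_N(P')[-1]\oplus Z(\psi_N(P))$. Now apply Lemma \ref{lem:mut}(2) in $\cC$.
\end{proof}

\begin{theorem}\label{th:general}
For every cell, the model $t$-structures extend uniquely to compatible systems. The resulting $t$-structure on $D^b(\cC_\la)$ depends only on the chamber cut out by the walls for $\la$. These $t$-structures satisfy (1)--(3) of Theorem \ref{th:B} for that arrangement, whether or not $\la$ is dominant.
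\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:transfer}(2), and existence for $A$ is Lemma \ref{lem:transfer}(1). So it suffices to pass from $\theta_+$ to $\theta_-$, assuming that compatible systems for $\theta_+$ exist at all weights.

By Proposition \ref{prop:model} and Lemma \ref{lem:transfer}(3), $\bE$ is $t$-exact on $\cC$ for $\theta_+$. Starting from the $\theta_+$-system at $\la$, mutate successively at
\[
\bE,\quad\bE^2[1],\quad\bE^3[2],\quad\dots,
\]
always giving the targets their $\theta_+$-systems. This is permitted: after the $k$th mutation, $\bE^k[k]$ is $t$-exact by Lemma \ref{lem:mut}(1), and hence so is $\bE^{k+1}[k]=\bE\circ\bE^k[k]$. The process stops, since $\bE^{n+1}$ acts by zero. By Lemma \ref{lem:transfer}(3), the outcome is a compatible system. By Lemma \ref{lem:mut}(1), its $D^{\geq0}$ is the right side of \eqref{eq:tilt}, both on $\cC$ and on each $\cL(\La)$. On $\cL(\La)$ it is therefore the model $t$-structure of $\theta_-$. This proves existence, and shows that \eqref{eq:tilt} holds on $\cC$.

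Since $\bE$ is $t$-exact, \eqref{eq:tilt} describes the perverse tilt along the Serre subcategories $\ker\bE^{k+1}$ of the $\theta_+$-heart. The summands $e(\Bj)\bE_m$ are also $t$-exact, and a nonzero object of a tilting heart has nonzero class. So for $M$ in the heart, $\bE^{k+1}M=0$ if and only if all products of $k+1$ elements $u_\Bj$ kill $[M]$. By Lemma \ref{lem:class} and the choice of $n$, this means that $\fn_\al^{k+1}[M]=0$.

If $\al^\perp$ is not a wall for $\la$, then $\cS_0$ is the whole heart and the $t$-structure does not change. So it is constant on chambers. Adjacent chambers contain adjacent cells, which gives the rule (2).
\end{proof}

Conditions (1) and (2) of Theorem \ref{th:B} determine the $t$-structures, so they do not depend on $\la_0$ or $n$. We write $\cC_\la^\theta$ for the heart of the chamber containing $\theta$.

\subsection{Comparison with Chuang--Rouquier}

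\begin{proposition}\label{prop:CR}
Suppose that $r=\al_i^\vee(\la)\geq0$, that $\theta$ lies on no wall for $\la$, and that $\theta(\al_i)<0$. Then $\Theta_i$ restricts to an equivalence $\cC_\la^\theta\cong\cC_{s_i\la}^{s_i\theta}$.
\end{proposition}
\begin{proof}
First let $\theta\in s_iA$. The only root hyperplane separating $\theta$ from $A$ is $\al_i^\perp$. So $\cC_\la^\theta$ is the perverse tilt of $\cC_\la$ along the kernels of the $E_i^{k+1}$, and we may assume that $\fg=\mathfrak{sl}_2$. By the last part of Proposition \ref{prop:model}, the test objects are then the $\psi_N(P)[-k]$, with $N$ of weight $r+2k$ and $P\in\cL(r+2k)_r$ projective. By (iii) and (iv), $\Theta_i$ carries these onto the standard test objects of weight $-r$. Lemma \ref{lem:transfer}(2) shows that it matches the two $t$-structures.

In general, join $s_iA$ to $\theta$ by a generic segment. This segment stays in the half-space $\al_i<0$, and crosses walls $\gamma^\perp$ for $\la$ one at a time, from the positive side. Its image under $s_i$ starts in $A$, and crosses exactly the walls $(s_i\gamma)^\perp$ for $s_i\la$, also from the positive side. The operator $\pm\tilde s_i$ induced by $\Theta_i$ matches the kernel of $\fn_\gamma^{k+1}$ with that of $\fn_{s_i\gamma}^{k+1}$. So if $\Theta_i$ matches the hearts before a crossing, it matches their filtrations, and hence the hearts after the crossing.
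\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Uniqueness is clear. Parts (1)--(3) follow from Theorem \ref{th:general} and Lemma \ref{lem:walls}.

For (4), take a reduced word $w=s_{i_1}\cdots s_{i_l}$ and $\theta\in wA$. The real root $\gamma_a=s_{i_1}\cdots s_{i_{a-1}}\al_{i_a}$ satisfies $\theta(\gamma_a)<0$ and $\gamma_a^\vee(\mu)\geq0$. So Proposition \ref{prop:CR} applies to each factor of $\Theta_{i_l}\cdots\Theta_{i_1}$ in turn, and we end at $w^{-1}\theta\in A$.

For (5), it suffices to treat a simple reflection $s_i\in W_\mu$. For generic $\theta$, one of $\theta$ and $s_i\theta$ is negative on $\al_i$, and Proposition \ref{prop:CR} applies with $r=0$.

For (6), a minimal gallery from $c$ to $c'$ crosses each wall $\al^\perp$ from its positive side. Each crossing shrinks $D^{\geq0}$. It does so strictly, because $\fn_\al V_\mu\neq0$ implies that $\cS_0$ is not the whole heart.
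\end{proof}

The hypothesis in (6) is needed. For $\mathfrak{sl}_2\times\mathfrak{sl}_2$, with $\cC=\cL(2,2)$ and $\mu=0$, the distinct chambers $s_1A$ and $s_2A$ both have heart $\cC_0[-1]$.

\section{Examples}

\subsection{The antidominant chamber}
By Proposition \ref{prop:model}, the functor $E_i[1]$ is $t$-exact for the model $t$-structures of $-A$. By Lemma \ref{lem:transfer}(3), the same holds on every $\cC$, and so its adjoint $F_i[-1]$ is $t$-exact too. Choose an integer-valued function $h$ on weights with $h(\la+\al_i)=h(\la)+1$. Then
\[
\bigoplus_\la\cC_\la^{-A}[-h(\la)]
\]
is again a categorical module, derived equivalent to $\cC$. This provides a substitute, when $W$ is infinite, for the equivalence attached to the longest element, which is studied in finite type in \cite{HLLY}.

\subsection{RoCK blocks}
Let $\fg$ be affine, twisted or not. Let $\mu$ be dominant of positive level, with $\cC_{\mu+\delta}\neq0$, so that $\delta^\perp$ is a wall. A block $\cC_\nu$ with $\nu\in W\mu$ is RoCK in the sense of \cite{Web} if its Scopes chamber meets the slice $\theta(\delta)=1$ in a set containing a translate of a finite Weyl chamber. The Scopes chamber then has a facet in $\delta^\perp$.

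The subalgebra $\fn_\delta=\bigoplus_{m>0}\fg_{m\delta}$ is stable under all $\tilde s_i$. So Theorem \ref{th:B} shows that, for any RoCK block of any categorical module, the categories
\[
\{M\in\cC_\nu\mid\fn_\delta^{k+1}[M]=0\}
\]
are Serre subcategories. The perverse tilt along them differs from the standard $t$-structure, and is realized by a tilting complex.

\subsection{A new Morita class}\label{sec:hyp}
Let $I=\{1,2,3\}$, with all off-diagonal Cartan entries $-2$, all $d_i=1$, and $Q_{ij}=(u-v)^2$. Take $\cC=\cL(\La)$ with $\al_i^\vee(\La)=1$ for all $i$, and $\mu=\La-\al_1-\al_2-\al_3$. Then $\al_i^\vee(\mu)=3$, and $N_\mu$ consists of the seven nonzero sums of distinct simple roots. The roots $\al_i+\al_j$ are imaginary, hence positive on every $wA$. So only four Scopes chambers meet the Tits cone, namely those containing $A$ and the $s_iA$.

By Section \ref{sec:model}, $\cC^\theta_\mu$ is the category of finite-dimensional semistable $T_\beta$-modules, where $\beta=\al_1+\al_2+\al_3$. All dots and crossings have positive degree, so there is one simple module, of dimension one, for each semistable word. Two distinct simples have a nonsplit extension exactly when their words differ by an adjacent transposition.

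Take $\theta=(-3,1,1)$. The semistable words are the six beginning with $1$, so each simple extends two others. For $s_1A$, the semistable words are
\[
\infty123,\quad\infty132,\quad\infty213,\quad\infty312,\quad1\infty23,\quad1\infty32,
\]
and the simple $\infty213$ extends only one other. By symmetry, $\cC_\mu^\theta$ is equivalent to none of the $\cC_{s_i\mu}$.

To compare with $\cC_\mu$, note that the KLR relations here are unchanged when a central element is subtracted from all the dots. We may therefore set the dot on strand $1$ to zero in place of that on strand $\infty$. This identifies $\cC_\mu^\theta$ with the modules over a cyclotomic KLR algebra on the vertices $2,3,\infty$, with highest weight $(2,2,1)$. For a word $\Bi$ with distinct letters and any highest weight $\La'$, the $\mathfrak{sl}_2$-relations give
\[
\dim e(\Bi)R^{\La'}e(\Bi)=\prod_a\al_{i_a}^\vee(\La'-\al_{i_1}-\dots-\al_{i_{a-1}}).
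\]
Every diagonal Cartan invariant of $\cC_\mu$ is thus $1\cdot3\cdot5=15$, while $\cC^\theta_\mu$ has one equal to $2\cdot4\cdot3=24$. By Theorem \ref{th:A}, $\cC_\mu^\theta$ is equivalent to no block $\cC_{w\mu}$, although by Theorem \ref{th:B} it is derived equivalent to all of them.

\end{document}
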